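\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\nat}{\mathbb N}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\C}{\mathfrak C}
\newcommand{\G}{\mathcal G}
\newcommand{\sem}[1]{\llbracket#1\rrbracket}
\newcommand{\val}{\mathsf{val}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\lp}{\mathsf{loop}}
\newcommand{\ev}{\mathsf{even}}
\newcommand{\rank}{\mathsf{rank}}

\title{Minimizing the Number of Counters in Cost Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of computing the least number of counters that a
nondeterministic automaton needs in order to define a given regular cost
function over finite words. We characterize the functions definable by
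B-automata with $k$ counters by means of a finite semigroup with two iteration
operators. It follows that the least number of counters is computable, and that
the associated decision problem is PSPACE-complete for hierarchical automata.
Subsequently, we obtain the same result for B-automata with a B\"uchi condition
on infinite words, and we compute the least number of counters for the dual
model of S-automata. Finally, we show that minimizing the counters of a
B-automaton is undecidable if the exact values have to be preserved.
\end{abstract}

\section{Introduction}

Finite automata with counters that can be incremented and reset, but never
tested, are a standard tool for boundedness questions in language theory. The
distance automata of Hashiguchi \cite{Has82} have a single counter and no resets.
Kirsten \cite{Kir05} added a nested family of counters for his solution of the
star height problem. Unrestricted families of counters were introduced by
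Boja\'nczyk and Colcombet \cite{BC17} and, as a model of resource consumption, by
Abdulla, Krcal and Yi \cite{AKY08}. Colcombet \cite{Col09} showed that these
B-automata and their duals, the S-automata, have a robust theory once two
functions are identified whenever they are bounded on the same sets of words. The
resulting equivalence classes are the regular cost functions.

The number of counters is the basic measure of complexity in this theory. Since
counters behave like the priorities of a parity condition (see \cite{CF16}), it
corresponds to the nondeterministic Mostowski index (see \cite{CL08}). However,
the index hierarchy of nondeterministic parity automata collapses on words,
whereas the hierarchy of counters is strict. This raises the question whether one
can decide if a given cost function is definable with $k$ counters.

Answers are known at the bottom of the hierarchy. A function needs no counter if
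and only if its finite values are bounded, which is the limitedness problem
solved in \cite{Has82,Kir05}. Moreover, two proper subclasses of the functions
with one counter are decidable. Colcombet, Kuperberg and Lombardy \cite{CKL10}
characterized the temporal cost functions, for which the counter is incremented
or reset in every step. Colcombet, Kuperberg, Manuel and Toru\'nczyk
\cite{CKMT16} characterized the cost functions of distance automata, as well as
those of the dual max-automata. To our knowledge, definability with $k$ counters
was not known to be decidable for any $k\ge1$.

We solve this problem for all $k$. More precisely, we describe the operations of
hierarchical counters by priorities and decide, for every finite set $J$ of
priorities, whether an equivalent automaton with priorities from $J$ exists. The
three cases above are $J=\{0\}$, $J=\{1,2\}$ and $J=\{0,1\}$. For hierarchical
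input automata the procedure runs in polynomial space, which is optimal. It
extends to languages of infinite words. We also compute the least number of
counters of an S-automaton. In contrast, the problem becomes undecidable if the
values of a B-automaton have to be preserved exactly. An undecidability result of
this kind is known for the registers of min-plus cost register automata
\cite{AAS25}.

Our method builds on the stabilization technique of Leung \cite{Leu91} and Simon
\cite{Sim94}. We distinguish two kinds of iteration. One is long compared to the
number of states but can be counted, and the other is too long to be counted.
Iterations at different scales also occur in \cite{Col13b,CKMT16}. The new
ingredient is a finite summary of a word that records, for every priority $j$ of
the unknown automaton, which paths of the given automaton can be simulated with
priorities up to $j$. These summaries do not depend on the size of the unknown
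automaton. Saturating them either yields that automaton or exhibits words on
which every candidate fails.

In Section~\ref{sec:model}, we introduce the automata and the problem.
Section~\ref{sec:trees} provides the factorization trees that we need. In
Section~\ref{sec:main}, we prove the characterization and determine the
complexity. Sections~\ref{sec:omega} and~\ref{sec:S} treat infinite words and
S-automata, and Section~\ref{sec:exact} treats exact values. We conclude in
Section~\ref{sec:conclusion}.

\section{Cost Automata}\label{sec:model}

We consider functions $\Sigma^+\to\nat\cup\{\infty\}$. The empty word is omitted
because it has no influence on the number of counters. We write $f\preceq g$ if
$f$ is bounded on every set on which $g$ is bounded. The functions are
\emph{equivalent}, written $f\approx g$, if $f\preceq g$ and $g\preceq f$.

\begin{defi}[see \cite{Col09}]
A \emph{B-automaton} is a nondeterministic finite automaton with a finite set of
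counters, which are initially zero. Every transition increments each counter,
resets it, or leaves it unchanged. The \emph{cost} of a run is the largest
counter value that occurs. The value $\sem\A(w)$ is the least cost of an
accepting run on $w$, and $\infty$ if there is none.

An \emph{S-automaton} has a fourth operation, which \emph{checks} a counter and
then resets it. The value of a run is the least checked value, and $\infty$ if
nothing is checked. The value $\sem\A_S(w)$ is the largest value of an accepting
run on $w$, and $0$ if there is none.
\end{defi}

\begin{thm}[see \cite{Col09}]\label{thm:colcombet}
B-automata and S-automata can be translated into each other effectively up to
$\approx$. For functions given by such automata, $f\preceq g$ is decidable.
\end{thm}

\subsection{The Counter Minimization Problem}

\begin{defi}[Counter Minimization]
Given a B-automaton $\A$ and $k\in\nat$, decide whether there is a B-automaton
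$\B$ with $k$ counters such that $\sem\B\approx\sem\A$.
\end{defi}

No restriction is placed on the states of $\B$. For example, let $f(w)$ be the
maximum of the number of $a$s in $w$ and the length of the longest block of $b$s.
The obvious automaton for $f$ has two counters. Over the alphabet $\{a,b\}$ one
counter suffices, because $f(w)\le|w|<(f(w)+1)^2$. Over $\{a,b,c\}$ two counters
are necessary, as we will see in Example~\ref{exa:strict}.

\subsection{Priority Automata}

It is convenient to describe the counter operations of a transition by a single
number, called its \emph{priority}. For a finite or infinite sequence $\pi$ of
priorities, let
\[
 \val(\pi):=\sup\{\,|\theta|_c \mid c\text{ odd},\ \theta\text{ a finite factor
 of $\pi$ with all entries}\le c\,\},
\]
where $|\theta|_c$ is the number of occurrences of $c$ in $\theta$. If $\pi$ is
finite and nonempty, its priority $\pr(\pi)$ is its largest entry, and we call
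$\pi$ \emph{even} or \emph{odd} accordingly.

\begin{defi}
A \emph{priority automaton} is a nondeterministic finite automaton whose
transitions carry priorities. We apply $\val$, $\pr$, even and odd to paths via
their sequences of priorities. The value $\sem\A(w)$ is the least value of an
accepting run on $w$. If all priorities belong to $J$, we call $\A$ a
\emph{$J$-automaton}.
\end{defi}

These are the hierarchical B-automata of the literature. We write $Q_\A$ for the
set of states and $d_\A$ for the largest priority of $\A$. Priorities are encoded
in unary. Paths are nonempty, and a \emph{loop} is a path that ends in its first
state. The following estimates are used throughout.

\begin{lem}\label{lem:basic}
Let $\pi=\pi_1\pi_2\cdots$ be a finite or infinite concatenation of nonempty
finite pieces.
\begin{enumerate}
\item[(i)] Factors of $\pi$ have value at most $\val(\pi)$, and
$\val(\pi)\le\sum_m\val(\pi_m)$.
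\item[(ii)] If all pieces except possibly the first and the last are even, then
$\val(\pi)\le2\sup_m\val(\pi_m)$.
\item[(iii)] If $\pr(\pi_m')=\pr(\pi_m)$ and $\val(\pi_m')\le v$ for all $m$,
then $\val(\pi_1'\pi_2'\cdots)\le(\val(\pi)+2)v$.
\item[(iv)] If all pieces are odd, $\val(\pi)\le t$, and at most $d$ different
odd priorities occur, then there are fewer than $(t+1)^d$ pieces.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is immediate. Let $c$ be odd and let $\theta$ be a finite factor with
entries at most $c$. Apart from the first and the last piece that meet $\theta$,
all pieces that meet $\theta$ lie inside it. Such an inner piece contains $c$
only if its priority is $c$. In (ii), no inner piece has priority $c$. In (iii),
where $\theta$ is a factor of $\pi_1'\pi_2'\cdots$, the inner pieces correspond
to a factor of $\pi$ with entries at most $c$. Hence, at most $\val(\pi)$ of them
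have priority $c$. Both bounds follow.

For (iv), note that the sequence $\pr(\pi_1)\pr(\pi_2)\cdots$ has value at most
$t$. Its largest entry occurs at most $t$ times. These occurrences cut it into at
most $t+1$ parts, each with at most $d-1$ different entries. The claim follows by
induction on $d$.
\end{proof}

\begin{lem}\label{lem:loop}
If a path of $\A$ with value at most $t$ is cut into at least
$|Q_\A|(t+1)^{d_\A}$ pieces, then some consecutive pieces form an even loop.
\end{lem}
\begin{proof}
Some state occurs at more than $(t+1)^{d_\A}$ cut points, counting both ends of
the path. This gives $(t+1)^{d_\A}$ consecutive loops. By
Lemma~\ref{lem:basic}(iv), they are not all odd.
\end{proof}

It is known that counters can be made hierarchical (see \cite{BC17,CL10}). We
recall the construction with appearance records because we need that it preserves
the number of counters.

\begin{lem}\label{lem:normal}
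Every $[0,2k]$-automaton can be viewed as a B-automaton with $k$ counters in
which the cost of a run is its value. Conversely, a B-automaton with $m$ states
and $k$ counters can be turned into a $[0,2k]$-automaton with $m\cdot k!$ states
and corresponding runs, such that a run of value $t$ corresponds to a run of cost
between $t$ and $k(t+1)^k$.
\end{lem}
\begin{proof}
For the first claim, let counter $h$ be incremented by priority $2h-1$ and reset
by all larger priorities.

For the second claim, store a list of the counters in the state. Given a
transition, let $h$ be the largest position whose counter is incremented or
reset. The new priority is $2h-1$ or $2h$, respectively, and $0$ if there is no
such position. Afterwards, the counters that were reset move to the front. The
others keep their relative order.

In a factor with priorities at most $2h-1$, no counter at a position $\ge h$ is
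reset. So the counter at position $h$ stays there, and every occurrence of $2h-1$
increments it. Thus, the cost is at least $t$.

Now consider a factor in which a counter $\gamma$ is not reset. The position of
$\gamma$ never decreases, so at most $k-1$ transitions change it. In each of the
at most $k$ remaining parts, $\gamma$ has a fixed position $h$, and no counter at
a position $\ge h$ is reset. There, all priorities $\ge2h-1$ are odd, and every
increment of $\gamma$ has such a priority. By Lemma~\ref{lem:basic}(iv), the part
contains fewer than $(t+1)^k$ increments of $\gamma$.
\end{proof}

Consequently, counter minimization asks for an equivalent $[0,2k]$-automaton.

\section{Factorization Trees}\label{sec:trees}

We need a version of the factorization forest theorem in which the value of an
iteration depends on its length. Statements of this kind go back to
\cite{Sim94,Col13a}. We include a proof because we use two different iteration
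operators.

Let $S$ be a finite semigroup. A \emph{reduct} of an idempotent $e$ is an
idempotent $e'$ with $ee'=e'e=e'$. Suppose that a reduct $e^{(\ell)}$ is chosen
for every idempotent $e$ and every $\ell\ge3$.

\begin{defi}
An \emph{evaluation tree} for a nonempty sequence over $S$ is an ordered tree in
which every node has a \emph{result} in $S$. The leaves spell the sequence. A
node with two children has the product of their results. Every other inner node
has $\ell\ge3$ children with the same idempotent result $e$, and its own result
is $e^{(\ell)}$.
\end{defi}

\begin{thm}[Factorization forests, see \cite{Sim90}]\label{thm:simon}
If $e^{(\ell)}=e$ for all $e$ and $\ell$, then every sequence has an evaluation
tree of height at most $9|S|$.
\end{thm}

\begin{lem}\label{lem:trees}
For every choice of reducts, every sequence has an evaluation tree of height at
most $|S|(9|S|+2)$.
\end{lem}
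\begin{proof}
Let $h=9|S|$. We show by induction on the size of an ideal $I$ that sequences
over $I$ have trees of height at most $|I|(h+2)$. Let $K$ be a maximal
$\mathcal J$-class among those contained in $I$. Then $I\setminus K$ is an ideal
or empty. If $e\in I$ and $e^{(\ell)}\ne e$, then $e^{(\ell)}\in I\setminus K$.
Otherwise, $e$ and $e^{(\ell)}=ee^{(\ell)}$ would be $\mathcal J$-equivalent and,
since $S$ is finite, $\mathcal R$-equivalent. This would give
$e=e^{(\ell)}e=e^{(\ell)}$.

Call a factor \emph{dropping} if it has a tree of height at most $h$ with result
in $I\setminus K$. A sequence without dropping factors has a tree of height at
most $h$, namely the one from Theorem~\ref{thm:simon}. Indeed, a lowest node of
that tree with $e^{(\ell)}\ne e$ would yield a dropping factor.

Given a sequence over $I$, repeatedly cut off the shortest prefix that ends with
a dropping factor. Each of these blocks consists of a possibly empty sequence
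without dropping factors, followed by a dropping factor. So it has a tree of
height at most $h+1$ with result in $I\setminus K$. The remainder has no dropping
factor. If there are no blocks, we are done. Otherwise, we apply the induction
hypothesis to the results of the blocks and attach the remainder, if any, with a
binary node.
\end{proof}

\section{Minimization of B-Automata}\label{sec:main}

We solve a slightly more general problem. Fix two priority automata $\A$ and $\C$
and a finite nonempty set $J\subseteq\nat$ with maximum $\top$. A
\emph{separator} is a $J$-automaton $\B$ with
\[ \sem\A\preceq\sem\B\preceq\sem\C. \]
Counter minimization is the case $\A=\C$ and $J=[0,2k]$. First, we define a
finite semigroup of profiles and a notion of obstruction. Subsequently, we
construct a separator in the absence of obstructions and show that an obstruction
excludes every separator.

\subsection{Profiles}

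The \emph{type} of a path $\rho$ from $p$ to $q$ is $(p,\pr(\rho),q)$. It is
\emph{accepting} if $p$ is initial and $q$ is final. Types with matching states
are multiplied by $(p,c,q)(q,c',r)=(p,\max(c,c'),r)$. With the induced product,
the subsets of $Q_\A\times[0,d_\A]\times Q_\A$ form a finite semigroup $R(\A)$.
A set of types is accepting if it contains an accepting type. We write
$\Delta^\A_a$ for the set of types of the transitions that read $a$, and define
\[
 \lp(X):=\{(q,c,q)\in X\},\qquad \ev(X):=\{(q,c,q)\in X\mid c\text{ even}\}.
\]

Let $X$ be idempotent and $L\subseteq\lp(X)$. Every element of $L$ is idempotent,
so $L\subseteq LL$ and $L\subseteq LXL$. It follows that
\begin{equation}\label{eq:reduct}
 L\cup XL\cup LX\subseteq XLX\subseteq X,\qquad XLX\text{ is a reduct of }X.
\end{equation}

The idea behind the next definition is as follows. A separator may repeat an even
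loop arbitrarily often at bounded cost. Hence, such a loop may only simulate an
even loop of $\A$. An odd loop of the separator is counted, so it may simulate
any loop of $\A$. In return, it is not available for very long iterations. We
write $\sharp$ for very long iterations and $\flat$ for those that can be
counted.

\begin{defi}[Profiles]
A \emph{profile} is a tuple $P=(Y,(X_j)_{j\in J})$ with $Y\in R(\C)$,
$X_j\in R(\A)$, and $X_i\subseteq X_j$ for $i\le j$. Profiles are multiplied
component-wise. The profile $P_a$ of a letter has $Y=\Delta^\C_a$ and
$X_j=\Delta^\A_a$ for all $j$. For an idempotent profile $P$, we set
\begin{align*}
 P^\sharp&:=\bigl(Y\,\ev(Y)\,Y,\ (X_jL_j^\sharp X_j)_{j\in J}\bigr),&
 L_j^\sharp&:=\bigcup_{i\le j,\ i\text{ even}}\ev(X_i),\\
 P^\flat&:=\bigl(Y,\ (X_jL_j^\flat X_j)_{j\in J}\bigr),&
 L_j^\flat&:=L_j^\sharp\cup\bigcup_{i\le j,\ i\text{ odd}}\lp(X_i),
\end{align*}
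where $i$ ranges over $J$. Let $\G$ be the least set that contains all $P_a$ and
is closed under products and under $\sharp$ and $\flat$ on idempotents. An
\emph{obstruction} is a profile in $\G$ in which $Y$ is accepting and $X_\top$ is
not.
\end{defi}

By \eqref{eq:reduct}, both $P^\sharp$ and $P^\flat$ are reducts of $P$.

\subsection{Construction of a Separator}

A $J$-automaton is an ordinary finite automaton over $\Sigma\times J$. We
therefore describe the separator by a regular language, whose words we write as
pairs $(w,\pi)$. For $j\in J$ and a type $\tau$ of $\A$, let
\begin{align*}
 K_0(j,\tau)&:=\{(a,j)\mid\tau\in\Delta^\A_a\},\\
 K_{h+1}(j,\tau)&:=K_h(j,\tau)\ \cup\bigcup_{\tau=\tau_1\tau_2}
 K_h(j,\tau_1)K_h(j,\tau_2)\ \cup\bigcup_{\tau=\tau_1\lambda\tau_2,\ i}
 K_h(j,\tau_1)\,K_h(i,\lambda)^+\,K_h(j,\tau_2).
\end{align*}
In the last union, $\lambda$ has the form $(q,c,q)$, we have $i\in J$ and
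$i\le j$, and we require that $c$ is even or $i$ is odd. All these languages are
regular. By induction, every $(w,\pi)\in K_h(j,\tau)$ satisfies $\pr(\pi)=j$.

\begin{lem}\label{lem:sound}
If $(w,\pi)\in K_h(j,\tau)$ and $\val(\pi)\le t$, then $\A$ has a path on $w$ of
type $\tau$ and value at most $(t+2)^h$.
\end{lem}
\begin{proof}
The case $h=0$ is clear. In the induction step, we concatenate the paths obtained
for the factors, which gives a path of type $\tau$. For two factors, its value is
at most $2(t+2)^h$. Now suppose that there are $r$ middle factors from
$K_h(i,\lambda)$. If the priority of $\lambda$ is even, the same bound holds by
Lemma~\ref{lem:basic}(ii). Otherwise, $i$ is odd. Every middle factor of $\pi$
has priority $i$, so $r\le t$. Thus, the value is at most $(t+2)(t+2)^h$.
\end{proof}

For the converse, fix $t\in\nat$ and let $n_t:=|Q_\C|(t+1)^{d_\C}$. A
\emph{$t$-tree} for a word is an evaluation tree over $\G$ for the profiles of
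its letters, where $P^{(\ell)}:=P^\flat$ for $\ell<n_t$ and
$P^{(\ell)}:=P^\sharp$ otherwise. By Lemma~\ref{lem:trees}, every word has a
$t$-tree of height at most
\[ H:=|\G|(9|\G|+2). \]
It is essential that $H$ does not depend on $t$.

\begin{lem}\label{lem:complete}
Let $w$ have a $t$-tree of height at most $h$ with result $(Y,(X_j)_j)$.
\begin{enumerate}
\item[(i)] Every path of $\C$ on $w$ with value at most $t$ has its type in $Y$.
\item[(ii)] For all $j\in J$ and $\tau\in X_j$, there is a $\pi$ with
$(w,\pi)\in K_h(j,\tau)$ and $\val(\pi)\le(n_t+2)^h$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $h$. Leaves are immediate, and binary nodes are handled by
concatenation. So let the root have $\ell\ge3$ children with the idempotent
result $(Y',(X'_j)_j)$.

For (i), cut the path into $\ell$ pieces according to the children. Every
sequence of consecutive pieces has its type in $Y'$. If $\ell<n_t$, we are done
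because $Y=Y'$. Otherwise, some consecutive pieces form an even loop by
Lemma~\ref{lem:loop}. By \eqref{eq:reduct}, the type of the path is in
$Y'\ev(Y')Y'=Y$.

For (ii), write $\tau=\tau_1\lambda\tau_2$ with $\tau_1,\tau_2\in X'_j$ and
$\lambda\in\lp(X'_i)$ for some $i\le j$. By the definition of the operators, we
can do this so that either $i$ and the priority of $\lambda$ are both even, or
$i$ is odd and $\ell<n_t$. Apply the induction hypothesis with $(j,\tau_1)$ to
the first child, with $(j,\tau_2)$ to the last child, and with $(i,\lambda)$ to
all others. The concatenation belongs to $K_h(j,\tau)$. If $i$ is even, its value
is at most $2(n_t+2)^{h-1}$ by Lemma~\ref{lem:basic}(ii). If $i$ is odd, its
value is at most $\ell(n_t+2)^{h-1}$.
\end{proof}

\subsection{Obstructions}

We now associate words with every profile in $\G$. On these words, $\C$ has paths
of bounded value. Any cheap path of a candidate separator can be pumped until
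only the types recorded in the profile remain cheap for $\A$.

\begin{lem}\label{lem:pump}
Let $\B$ be a $J$-automaton and $P=(Y,(X_j)_j)\in\G$. There are $b\in\nat$ and
words $u_t\in\Sigma^+$ such that the following holds for all $t\in\nat$.
\begin{enumerate}
\item[(i)] Every element of $Y$ is the type of a path of $\C$ on $u_t$ with value
at most $b$.
\item[(ii)] Let $\sigma$ be a path of $\B$ on $u_t$ with $\val(\sigma)\le t$, and
let $s\in\nat$. Then $\B$ has a path $\sigma'$ with the same type and the same
set of visited states such that $\val(\sigma')\le(\val(\sigma)+2)^b$, and every
path of $\A$ on the label of $\sigma'$ with value at most $s$ has its type in
$X_{\pr(\sigma)}$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on the generation of $\G$.

\smallskip\noindent\textbf{(base case)} For $P_a$, take $u_t=a$, $b=1$ and
$\sigma'=\sigma$.

\smallskip\noindent\textbf{(product)} Concatenate the words of the two factors,
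whose constants we call $b_1$ and $b_2$. Part (i) holds with the bound $b_1+b_2$.
For (ii), split $\sigma=\sigma_1\sigma_2$ and take
$\sigma'=\sigma_1'\sigma_2'$. By Lemma~\ref{lem:basic}(iii), the exponent
$\max(b_1,b_2)+1$ suffices. The claim on types holds because
$\pr(\sigma_1),\pr(\sigma_2)\le\pr(\sigma)$ and the sets $X_j$ increase with $j$.

\smallskip\noindent\textbf{(iteration)} Let the claim hold for the idempotent
profile $P=(Y,(X_j)_j)$ with $b$ and $u_t$. We use the words $u_t^\ell$, where
\[
 \ell=|Q_\A||Q_\B|\ \text{ for }P^\flat,\qquad
 \ell=|Q_\B|(t+1)^\top+2\ \text{ for }P^\sharp.
\]
For $P^\flat$, part (i) holds with the bound $\ell b$ because $Y=Y^\ell$. This
bound does not depend on $t$. For $P^\sharp$, consider
$\tau_1\lambda\tau_2\in Y\ev(Y)Y$. We realize $\tau_1$ on the first copy of
$u_t$, $\tau_2$ on the last copy, and $\lambda$ on all others. By
Lemma~\ref{lem:basic}(ii), the value is at most $2b$.

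For (ii), let $j=\pr(\sigma)$ and split $\sigma=\sigma_1\cdots\sigma_\ell$ into
paths on $u_t$. The induction hypothesis yields the path
$\sigma''=\sigma_1'\cdots\sigma_\ell'$. By Lemma~\ref{lem:basic}(iii), its value
is at most $(\val(\sigma)+2)^{b+1}$. Since every $X_i$ is idempotent, we have the
following property for all $i\in J$.
\begin{itemize}
\item[$(*)$] If $y$ is a concatenation of paths among
$\sigma_1',\dots,\sigma_\ell'$ and $\pr(y)\le i$, then every path of $\A$ on the
label of $y$ with value at most $s$ has its type in $X_i$.
\end{itemize}

\noindent\emph{1st case: some consecutive pieces of $\sigma$ form an even loop.}
Let $i$ be its priority. The corresponding pieces of $\sigma''$ form a loop $y$
of priority $i$. Write $\sigma''=xyz$, where $x$ and $z$ may be absent, and set
\[ \sigma':=xy^rz\quad\text{with}\quad r=|Q_\A|(s+1)^{d_\A}. \]
This path has the type and the states of $\sigma$. By
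Lemma~\ref{lem:basic}(ii), its value is at most
$2\val(\sigma'')\le(\val(\sigma)+2)^{b+2}$. Consider a path of $\A$ on its label
with value at most $s$. By Lemma~\ref{lem:loop}, this path has an even loop on
some consecutive copies of the label of $y$. By $(*)$, the type of this loop is
in $\ev(X_i)\subseteq L_j^\sharp$, and the parts before and after it, if present,
have types in $X_j$. By \eqref{eq:reduct}, the whole type is in
$X_jL_j^\sharp X_j\subseteq X_jL_j^\flat X_j$. This settles both operators.

\smallskip\noindent\emph{2nd case: there is no such loop.} By
Lemma~\ref{lem:loop}, this cannot happen for $P^\sharp$. So we are treating
$P^\flat$, and $\ell=|Q_\A||Q_\B|$. We set $\sigma':=\sigma''$. Some state of
$\B$ occurs at more than $|Q_\A|$ of the $\ell+1$ cut points. The part $y$ of
$\sigma'$ between the first and the last of these points is a loop, so its
priority $i$ is odd. Consider a path of $\A$ on the label of $\sigma'$ with value
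at most $s$. It has the same state at two cut points of $y$. By $(*)$, the loop
between them has its type in $\lp(X_i)\subseteq L_j^\flat$. As before, the whole
type is in $X_jL_j^\flat X_j$.
\end{proof}

We can now state the characterization.

\begin{thm}\label{thm:char}
A separator exists if and only if there is no obstruction. In this case, a
separator can be computed.
\end{thm}
\begin{proof}
Assume that there is no obstruction. Let $\B$ recognize the union of the
languages $K_H(\top,\tau)$ over all accepting types $\tau$. By
Lemma~\ref{lem:sound}, we have $\sem\A\preceq\sem\B$. Now let $\sem\C(w)\le t$,
and take a $t$-tree for $w$ of height at most $H$. In its result, $Y$ is
accepting by Lemma~\ref{lem:complete}(i). Hence, $X_\top$ is accepting, and
Lemma~\ref{lem:complete}(ii) gives $\sem\B(w)\le(n_t+2)^H$. Thus,
$\sem\B\preceq\sem\C$.

Conversely, assume that there are a separator $\B$ and an obstruction. Take $b$
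and $u_t$ from Lemma~\ref{lem:pump}. We have $\sem\C(u_t)\le b$ for all $t$. So
there is a $t_0$ with $\sem\B(u_t)\le t_0$ for all $t$. Apply part (ii) of the
lemma to an accepting run on $u_{t_0}$ with value at most $t_0$. Since $X_\top$
is not accepting, we obtain for every $s$ a word $w_s$ with
$\sem\B(w_s)\le(t_0+2)^b$ and $\sem\A(w_s)>s$. This contradicts
$\sem\A\preceq\sem\B$.
\end{proof}

Strictness of the hierarchy of nested counters goes back to \cite{Kir05}. We
derive the form that we need from the theorem.

\begin{exa}\label{exa:strict}
Let $\A=\C$ have one state and the alphabet $[1,d]$, where the letter $c$ has
priority $c$. It defines the function $\val$. We identify types with their
priorities and take $J\subseteq[0,d-1]$. Let $E_1=P_1^\flat$. For $c>1$, let
$E_c=(E_{c-1}P_c)^\flat$ if $c$ is odd and $E_c=(E_{c-1}P_c)^\sharp$ if $c$ is
even. The arguments are idempotent since each of their components is $\{c\}$ or
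empty.

The component $Y$ of $E_c$ is $\{c\}$. We claim that its components $X_j$ with
$j<c$ are empty. By induction, only $i=c-1$ can contribute to $L_j^\sharp$ or
$L_j^\flat$. If $c$ is even, this $i$ is odd and is ignored by $\sharp$. If $c$
is odd, this $i$ is even and contributes only even loops, of which there are
none. So $E_d$ is an obstruction. In particular, $\val$ on $[1,2k+1]^+$ needs
$k+1$ counters. For $k=1$, this is the function from Section~\ref{sec:model},
with $b,c,a$ in place of $1,2,3$.
\end{exa}

\subsection{Complexity}

The set $\G$ can be computed by saturation, but it may have exponential size. To
search it in polynomial space, we bound the nesting of the operators. The
argument follows the rank arguments for limitedness in \cite{Leu91,Kir05}.

Let $V$ be the disjoint union of $Q_\C\times[0,d_\C]$ and $|J|$ copies of
$Q_\A\times[0,d_\A]$.

\begin{lem}\label{lem:depth}
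Every profile in $\G$ is the result of an expression in which $\sharp$ and
$\flat$ are nested at most $|V|$ times.
\end{lem}
\begin{proof}
We represent profiles by binary relations on $V$. A type $(p,c,q)$ contributes
the pairs $((p,x),(q,\max(x,c)))$ in the copy that belongs to its component. This
representation is injective and preserves products and inclusions.

For an idempotent relation $e$, call $z$ \emph{recurrent} if $(z,z)\in e$. Two
recurrent elements are in the same \emph{class} if they are related in both
directions. Let $\rank(e)$ be the number of classes. Since $e=e^{|V|+2}$, every
$(u,v)\in e$ passes through a recurrent $z$, that is, $(u,z),(z,v)\in e$.

First, let $f=xey$ be idempotent for some relations $x$ and $y$. For every
recurrent element $v$ of $f$, choose a recurrent element $z_v$ of $e$ with
$(v,z_v)\in xe$ and $(z_v,v)\in ey$. If $z_v$ and $z_{v'}$ are in the same class
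of $e$, then $(v,v')$ and $(v',v)$ are in $xey=f$. Hence, $\rank(f)\le\rank(e)$.

Second, let $f\subsetneq e$ be a reduct of $e$. Since $f=efe$, every class of $f$
is a whole class of $e$. If all classes of $e$ were classes of $f$, passing
through recurrent elements would give $e\subseteq efe=f$. Hence,
$\rank(f)<\rank(e)$.

Now take any expression and delete the operators that do not change their
argument. By \eqref{eq:reduct}, each remaining operator strictly decreases the
rank. Moreover, the result of an expression has the form $xey$ for the result $e$
of each of its subexpressions, because $P^\sharp=PP^\sharp$ and
$P^\flat=PP^\flat$. So the rank does not increase between an operator and the
next enclosing one. The bound follows because ranks lie between $0$ and $|V|$.
\end{proof}

\begin{thm}\label{thm:main}
The existence of a separator for given $\A$, $\C$ and $J$ is decidable in
polynomial space. Counter minimization is PSPACE-complete for priority automata.
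It is in PSPACE for B-automata with a fixed number of counters, and in EXPSPACE
in general. It is PSPACE-hard for every fixed $k\ge0$, even if the input has
$k+1$ counters. An equivalent B-automaton with the least number of counters can
be computed.
\end{thm}
\begin{proof}
A profile has polynomial size. A nondeterministic procedure produces the results
of expressions with nesting depth at most $m$ as follows. It keeps a current
product and repeatedly multiplies it by a further factor. This factor is some
$P_a$ or, if $m>0$, it is $P^\sharp$ or $P^\flat$ for an idempotent $P$ returned
by a recursive call with $m-1$. By Lemma~\ref{lem:depth} and Savitch's theorem,
the existence of an obstruction is decidable in polynomial space. The upper
bounds and the last claim follow from Theorem~\ref{thm:char} and
Lemma~\ref{lem:normal}.

For hardness, we reduce from the question whether the language $L$ of a given
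nondeterministic automaton contains $\Sigma^+$. For $w\in\Sigma^+$ and
$v\in[1,2k+1]^+$, let $f(w\#v)=0$ if $w\in L$, and $f(w\#v)=\val(v)$ otherwise.
Let $f$ be $\infty$ on all other words. The function $f$ is defined by the union
of two $[0,2k+1]$-automata, one that checks $w\in L$ and one that computes
$\val(v)$. If $L$ contains $\Sigma^+$, then $f$ needs no counter. Otherwise, fix
$w\notin L$. Given an automaton with $k$ counters that is equivalent to $f$, take
the states reachable on $w\#$ as initial states. Removing the prefix changes
costs by at most $|w|+1$. So we obtain an automaton with $k$ counters that is
equivalent to $\val$, in contradiction to Example~\ref{exa:strict}.
\end{proof}

\section{Infinite Words}\label{sec:omega}

On infinite words, B-automata define languages. A run is accepting if it starts
in an initial state, visits final states infinitely often and has finite cost. We
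write $L_\omega(\A)$ for the accepted language. These are the $\omega B$-regular
languages of \cite{BC17}. We remark that \cite{BC17} expresses the B\"uchi
condition through resets, which may require one more counter. We count only the
counters needed in addition to the B\"uchi condition. Lemma~\ref{lem:normal}
also applies to infinite runs, so we work with priority automata and set
$J=[0,2k]$.

First, we make the B\"uchi conditions of $\A$ and $\C$ visible in the types. In a
run of finite value, the largest priority that occurs infinitely often is even.
We let the automaton simulate a finite prefix with priority $0$. Then it guesses
an even $c$ and permits only priorities up to $c$. After every visit to a final
state, it raises the next occurrence of $c$ to a new largest even priority. These
changes do not affect whether the value is finite. Thus, after a polynomial
transformation, $d_\A$ is even, and a run of $\A$ from an initial state is
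accepting if and only if it has finite value and contains $d_\A$ infinitely
often. We treat $\C$ in the same way.

Second, finite prefixes are not subject to any bound. We therefore extend
profiles by a component $Z\in R(\A)$. It is $\Delta^\A_a$ for a letter $a$, and
it is not changed by $\sharp$ and $\flat$. In this section, $\G$ and $H$ refer to
extended profiles. All lemmas of Section~\ref{sec:main} keep their proofs. The
same inductions show that $Z$ is the set of types of all paths of $\A$ on $w$ in
Lemma~\ref{lem:complete}, and on both $u_t$ and the label of $\sigma'$ in
Lemma~\ref{lem:pump}. Indeed, each iteration step only concatenates words with
the same idempotent set $Z$.

\begin{defi}
An \emph{$\omega$-obstruction} consists of a profile
$P^0=(Y^0,(X^0_j)_j,Z^0)\in\G$ and an idempotent profile $P=(Y,(X_j)_j,Z)\in\G$
such that:
\begin{enumerate}
\item[(O1)] some type in $Y^0$ leads from an initial state to a state $q$ with
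$(q,d_\C,q)\in Y$;
\item[(O2)] no type in $Z^0Z$ leads from an initial state to a state $q$ with
$(q,d_\A,q)\in X_\top$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:omega}
There is a $[0,2k]$-automaton $\B$ with
$L_\omega(\C)\subseteq L_\omega(\B)\subseteq L_\omega(\A)$ if and only if there
is no $\omega$-obstruction.
\end{lem}
\begin{proof}
Assume that there is no $\omega$-obstruction. Let $W_q$ consist of the words that
lead $\A$ from an initial state to $q$, with priority $0$ at every letter. Let
$H'=H+|\G|$, and let $\B$ be a B\"uchi automaton over $\Sigma\times J$ for
\[ \bigcup_{q\in Q_\A}W_q\,K_{H'}\bigl(\top,(q,d_\A,q)\bigr)^\omega. \]
Lemmas~\ref{lem:sound} and~\ref{lem:basic}(ii) give
$L_\omega(\B)\subseteq L_\omega(\A)$.

Now let $\C$ accept $w$ by a run of value $t$. Choose infinitely many positions
after the first letter at which the run has the same state, with $d_\C$ occurring
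between any two of them. For each pair of these positions, fix a $t$-tree of
height at most $H$ for the factor between them. By Ramsey's theorem, we may
assume that all these trees have the same result. Some power $P$ of this result,
with exponent at most $|\G|$, is idempotent. Grouping factors gives
$w=xv_1v_2\cdots$, where every $v_m$ has a $t$-tree of height at most $H'$ with
result $P$. Let $P^0$ be the result of a $t$-tree for $x$. By
Lemma~\ref{lem:complete}(i), condition (O1) holds. So (O2) fails, and $xv_1$
leads $\A$ to a state $q$ with $(q,d_\A,q)\in X_\top$. By
Lemma~\ref{lem:complete}(ii), the words $v_2,v_3,\dots$ have labelings in
$K_{H'}(\top,(q,d_\A,q))$ of bounded value. These labelings have the even
priority $\top$. By Lemma~\ref{lem:basic}(ii), $\B$ accepts $w$.

Conversely, assume that both $\B$ and an $\omega$-obstruction exist. Let $x$ be
one of the words that Lemma~\ref{lem:pump} provides for $P^0$, and let $b$ and
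$u_t$ belong to $P$. By (O1) and Lemma~\ref{lem:basic}(ii), $\C$ accepts
$xu_1u_2\cdots$. So $\B$ accepts this word by a run
$\sigma_0\sigma_1\sigma_2\cdots$ whose value is at most some $t_0\ge1$. For every
$t\ge t_0$, replace $\sigma_t$ by the path $\sigma_t'$ obtained for $s=t$. The
new run visits final states infinitely often, and its value is finite by
Lemma~\ref{lem:basic}(iii). Hence, $\A$ accepts its label by a run of some value
$s_0$.

For $t\ge\max(s_0,t_0)$, the part of this run on the label of $\sigma_t'$ has its
type in $X_\top$. Choose two such late cut points with the same state $q$ and
with $d_\A$ between them. Since $X_\top$ is idempotent, we get
$(q,d_\A,q)\in X_\top$. The run up to the second of these points has its type in
$Z^0Z$. This contradicts (O2).
\end{proof}

\begin{thm}
For a B-automaton on infinite words, one can compute an automaton for the same
language with the least number of counters. For priority automata, deciding
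whether $k$ counters suffice is PSPACE-complete.
\end{thm}
\begin{proof}
We apply Lemma~\ref{lem:omega} with $\A=\C$ and search for $P^0$ and $P$ as in
Theorem~\ref{thm:main}. For hardness, let $U$ be the set of sequences in
$[1,2k+2]^\omega$ in which $2k+2$ occurs infinitely often. The language
$\{v\in U\mid\val(v)<\infty\}$ needs $k+1$ counters. Indeed, the calculation in
Example~\ref{exa:strict} shows that $P^0=P=E_{2k+2}$ is an $\omega$-obstruction.
We now repeat the earlier reduction with the words $w\#v$ such that $v\in U$ and,
in addition, $w\in L$ or $\val(v)<\infty$.
\end{proof}

\section{Minimization of S-Automata}\label{sec:S}

An S-automaton certifies that a value is large by exhibiting long iterations. We
show that its number of counters corresponds to the nesting depth of these
iterations. Let $f=\sem\A$ for a priority automaton $\A$. By
Theorem~\ref{thm:colcombet} and Lemma~\ref{lem:normal}, this is no restriction.
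For an idempotent $e\in R(\A)$, let $e^\sharp:=e\,\ev(e)\,e$.

\begin{defi}
For $n\ge1$, the \emph{$n$-decompositions} of words are generated as follows.
\begin{enumerate}
\item[(i)] A letter $a$ is a decomposition of depth $0$ with result
$\Delta^\A_a$.
\item[(ii)] Two decompositions can be concatenated. The results are multiplied,
and the depth is the larger of the two depths.
\item[(iii)] At least $n$ decompositions with the same idempotent result $e$ can
be combined as the \emph{blocks} of an \emph{iteration}. Its result is
$e^\sharp$, and its depth exceeds the largest depth of a block by one.
\end{enumerate}
Let $g_k(w)$ be the supremum of all $n$ such that $w$ has an $n$-decomposition of
depth at most $k$ whose result is not accepting. As usual, $\sup\emptyset=0$.
\end{defi}

\begin{lem}\label{lem:gk}
We have $g_k\preceq f$, and one can compute an S-automaton with $k$ counters that
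is equivalent to $g_k$.
\end{lem}
\begin{proof}
Let $n\ge|Q_\A|(t+1)^{d_\A}$. As in Lemma~\ref{lem:complete}(i), the result of an
$n$-decomposition of $w$ contains the type of every path on $w$ with value at
most $t$. So $f(w)\le t$ implies $g_k(w)<n$.

The S-automaton guesses a decomposition. It keeps a stack of at most $k$ open
iterations in its state. For each of them, it stores the idempotent and the
product of the results completed in the current block. It also stores the product
at the outermost level, and accepts if this product is finally not accepting.
Every level of the stack has its own counter. This counter is checked and reset
at the end of the last block and incremented at the end of every other block. The
automaton defines $\max(g_k-1,0)$.
\end{proof}

The next lemma shows that $g_k$ is the largest function below $f$ that is
definable with $k$ counters. We locate a long iteration for every check of a run.
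Then we pump these iterations to see that the resulting decomposition is not
accepting.

\begin{lem}\label{lem:largest}
If $\B$ is an S-automaton with $k$ counters and $\sem\B_S\preceq f$, then
$\sem\B_S\preceq g_k$.
\end{lem}
\begin{proof}
Fix $n\ge2$. By Ramsey's theorem, there is an $M\ge3$ with the following
property. Take a sequence over $R(\A)$ of length at least $M$ whose cut points
are labeled by sets of counters. Then there are $n+1$ cut points with the same
label such that the $n$ blocks between them have the same idempotent product.

Map a path of $\B$ to its first state, its last state and, for each counter, the
information whether it is reset, incremented but not reset, or untouched. Checks
count as resets. After adding a zero, these values form a finite semigroup. By
Theorem~\ref{thm:simon}, every run has a factorization tree for this semigroup
of height at most some $h$ that depends only on $\B$. We show that
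$\sem\B_S(w)>M^h$ implies $g_k(w)\ge n$, which proves the lemma. So fix an
accepting run on $w$ with value greater than $M^h$, and fix such a tree.

\smallskip\noindent\emph{Selecting the iterations.} Consider a check of a counter
$\gamma$. Its \emph{segment} consists of the transitions since the previous reset
of $\gamma$, or since the start. It contains more than $M^h$ increments of
$\gamma$. So some node has more than $M$ children that contain one of these
increments. One of these children lies inside the segment. Since all children
have the same idempotent result, they are loops at the same state, and each of
them increments $\gamma$ without resetting it. In particular, the whole node lies
inside the segment. We select one such node for every check and call it a
\emph{pump for $\gamma$}. Different pumps for the same counter lie in disjoint
segments. Hence, every branch contains at most $k$ pumps.

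Traverse the tree depth-first from left to right and maintain a set $T$ of
counters, which is initially empty. At a leaf, remove the counters that are
reset. When leaving a pump for $\gamma$, add $\gamma$. By construction, a counter
belongs to $T$ whenever it is about to be checked.

We say that a node, or a sequence of consecutive siblings, \emph{supports}
$z\in R(\A)$ if there is a $b$ such that, for every $r$, the automaton $\B$ has a
path $\beta$ with the following properties.
\begin{enumerate}
\item[(a)] It has the same first state, last state and set of transitions as the
part of the run below these nodes.
\item[(b)] Suppose that it starts with values at least $r$ in the counters that
belong to $T$ on entering these nodes. Then all checked values are at least $r$,
and it ends with values at least $r$ in the counters that belong to $T$ after
leaving them.
\item[(c)] Every element of $z$ is the type of a path of $\A$ on the label of
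$\beta$ with value at most $b$.
\end{enumerate}
If adjacent sequences of siblings support $z$ and $z'$, then together they
support $zz'$.

\smallskip\noindent\emph{Building the decomposition.} We claim that every node
supports the result of some $n$-decomposition of its label, whose depth is at
most the largest number of pumps on a branch of its subtree. For a leaf, we take
the transition itself. For an inner node that is not a pump, we concatenate the
decompositions and the paths of the children.

For a pump, apply the choice of $M$ to the results obtained for its children,
with each cut point labeled by the current set $T$. We obtain $n$ consecutive
blocks of children that support the same idempotent $e$. The set $T$ is the same
at all their boundaries. We combine these blocks into an iteration and
concatenate it with the decompositions of the remaining children.

Given $r$, let $\beta_1,\dots,\beta_n$ be the paths for the blocks. We use
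$\beta_1^{r+2}\beta_2\cdots\beta_n$, preceded and followed by the paths for the
remaining children. Property (a) holds because $\beta_1$ is a loop. Property (b)
holds up to the end of the last child because $T$ is the same before and after
the first block. Every counter that is added on leaving the pump is incremented
by $\beta_1$ and is not reset anywhere on the new path. So it ends with a value
of at least $r$, too. For (c), let $\tau_1\lambda\tau_2\in e^\sharp$ with
$\tau_1,\tau_2\in e$ and $\lambda\in\ev(e)$. Among the $r+n+1\ge3$ factors of
$\beta_1^{r+2}\beta_2\cdots\beta_n$, we realize $\tau_1$ on the first, $\tau_2$
on the last, and $\lambda$ on all others. By Lemma~\ref{lem:basic}(ii), the value
is bounded independently of $r$. This proves the claim.

At the root, we obtain an $n$-decomposition of $w$ with depth at most $k$. The
paths $\beta$ are accepting runs of arbitrarily large value. If the result were
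accepting, $f$ would be bounded on their labels by (c). This contradicts
$\sem\B_S\preceq f$. Thus, $g_k(w)\ge n$.
\end{proof}

\begin{thm}
For every regular cost function, one can compute an S-automaton with the least
number of counters.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:gk} and~\ref{lem:largest}, $f$ is equivalent to an S-automaton
with $k$ counters if and only if $f\preceq g_k$. In this case,
Lemma~\ref{lem:gk} provides the automaton. By Theorem~\ref{thm:colcombet}, the
condition is decidable and holds for some $k$.
\end{proof}

\section{Minimization with Exact Values}\label{sec:exact}

It remains to show that $\approx$ cannot be replaced by equality in
Theorem~\ref{thm:main}. Krob \cite{Kro94} proved that equality of the functions
of two min-plus automata with weights in $\nat$ is undecidable. Hence, so is the
pointwise inequality. Replacing every letter by a block of a fixed length reduces
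the weights to $0$ and $1$. Thus, $F\le G$ is undecidable for functions $F$ and
$G$ given by $\{0,1\}$-automata.

\begin{thm}
Let $k\ge1$. Given a B-automaton $\A$ with $k+1$ counters, it is undecidable
whether there is a B-automaton $\B$ with $k$ counters and $\sem\B=\sem\A$.
\end{thm}
\begin{proof}
Let $F$ and $G$ be as above. Using a new letter $\$$, we define
$\hat F(w_1\$\cdots w_m\$)=\sum_iF(w_i)$, and likewise $\hat G$. These functions
are again given by $\{0,1\}$-automata. Let $D(N)$ be the least value of a
sequence of length $N$ over $\{1,3,\dots,2k+1\}$. Then
\[ D(N)\le t\iff N<(t+1)^{k+1}. \]
One direction is Lemma~\ref{lem:basic}(iv). For the other, count in base $t+1$
and use priority $2i+1$ when digit $i$ is the highest one that changes. With new
letters $\#$ and $x$, let
\[ f(w\#x^N):=\min\bigl(\hat F(w),\ \max(\hat G(w),D(N))\bigr), \]
and let $f$ be $\infty$ elsewhere. Giving $\#$ the priority $2k+2$, we obtain a
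$[0,2k+2]$-automaton for $f$, and thus a B-automaton with $k+1$ counters.

If $F\le G$, then $f(w\#x^N)=\hat F(w)$, and one counter suffices. Otherwise, fix
$u$ with $G(u)<F(u)$, and assume that $\B$ defines $f$ with $k$ counters and $m$
states. Let $w=(u\$)^{m+1}$ and $t=\hat G(w)+m$. Then $m\le t<\hat F(w)$. For
$N=(t+1)^{k+1}-1$, the automaton $\B$ has an accepting run on $w\#x^N$ of cost at
most $t$. There are only $m(t+1)^k\le N$ configurations with counter values up to
$t$. So a configuration repeats while $x^N$ is read. Repeating the part in
between gives $f(w\#x^{N'})\le t$ for some $N'>N$. However, both $\hat F(w)$ and
$D(N')$ exceed $t$, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We characterized the cost functions that are definable with a given set of
priorities by the absence of obstructions in a finite semigroup. This allowed us
to compute the least number of counters of a B-automaton on finite and on
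infinite words. For S-automata, we identified the number of counters with the
nesting depth of long iterations and obtained a second minimization procedure.
With exact values, minimization of B-automata is undecidable.

Several questions remain open. First, we do not know the precise complexity for
S-automata, or for B-automata with an unbounded number of counters that are not
hierarchical. Second, our separators are large, and it is unclear how many states
are needed in order to save a counter. Finally, our construction decides for each
iteration whether it is counted. On trees, this decision would have to be
consistent for all branches through a node. Thus, minimization for regular cost
functions over finite trees \cite{CL10} seems to require further ideas.

\end{document}
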